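\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GR}{GR}

\numberwithin{equation}{section}

\begin{document}

\title[PDSs with the parameters of quadrics]
{Partial Difference Sets with the Parameters of Quadrics in Abelian
$p$-Groups of Arbitrary Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B10, 05E30, 11T24}

\begin{abstract}
Davis and Xiang realized the parameters of the elliptic and hyperbolic
quadrics over $\Ff_4$ by partial difference sets in groups of exponent $4$.
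For every prime power $q=p^m$, we realize the parameters of both quadrics over
$\Ff_q$ in every product of at least four Galois rings $\GR(p^{a_i},m)$ that
has the right order and whose two largest factors are isomorphic. We also treat
many products with fewer factors, and we prove a nonexistence theorem. It
follows that a group $A\times A$ of the right order contains a set with the
negative Latin square type parameters of Davis and Xiang if and only if $A$ has
exponent at most $4$ or its two largest invariant factors are equal. For prime
$q$ we determine all abelian groups that realize either quadric, except for the
elliptic quadric in groups of rank three when $q\geq5$. In particular, we
determine the abelian $2$-groups that contain a reversible Hadamard difference
set.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an additively written abelian group of order $v$. A $k$-subset $D$
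of $G$ is a {\em $(v,k,\lambda,\mu)$-partial difference set} (PDS) if a nonzero
element of $G$ is a difference of two elements of $D$ in $\lambda$ ways when it
lies in $D$, and in $\mu$ ways when it does not. All our PDSs are regular,
which means that $0\notin D$ and $-D=D$. They are the connection sets of
strongly regular Cayley graphs. The standard survey is \cite{ma}.

A PDS with parameters
\begin{equation}\label{params}
(n^2,\ r(n-\eps),\ \eps n+r^2-3\eps r,\ r^2-\eps r)
\end{equation}
has {\em Latin square type} if $\eps=1$ and {\em negative Latin square type} if
$\eps=-1$. Throughout the paper $q=p^m$ with $p$ prime. We say that the PDS has
{\em type $Q^{\eps}(\ell,q)$} if
$$n=q^{\ell},\qquad r=q^{\ell-1}+\eps,\qquad \ell\geq2 .$$
The classical examples are the sets of nonzero singular vectors of a hyperbolic
($\eps=1$) or elliptic ($\eps=-1$) quadratic form on $\Ff_q^{2\ell}$. We ask
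which other abelian groups contain PDSs of these types.

Davis and Xiang \cite[Theorem 2.1]{dx} constructed PDSs of type
$Q^{\eps}(\ell,4)$ in $\Z_4^{2j}\times\Z_2^{4\ell-4j}$ for $j<\ell$, and also
for $j=\ell$ when $\eps=(-1)^\ell$. They reported that their lifting fails for
$q\neq4$, and they asked which other groups occur and whether $\Z_8$ can be
involved. Product constructions of Polhill \cite{polhill1} and of Chen and
Polhill \cite{cp} later gave PDSs of type $Q^-(\ell,q)$ in groups of unbounded
exponent for $q\leq4$. As tabulated in \cite[Section 1]{jl}, the $p$-groups
obtained have the form
$$\Z_p^{2u}\times\Z_{p^2}^{w}\times\prod_{i\geq3}\Z_{p^i}^{2ms_i},$$
with a direct factor $\Z_3^2$ when $q=3$, and a direct factor $\Z_2^4$ or
$\Z_4^2$ when $q=4$. Jedwab and Li \cite{jl} obtained the type $Q^+(\ell,q)$ in
$\prod_i\Z_{p^i}^{2s_i}$ whenever every nonzero $s_i$ is at least $m$. They
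enlarged the negative type families by taking products of their Latin square
type examples with small negative type examples. Negative Latin square type
PDSs with other parameters, modeled on cyclotomy, appear in
\cite{polhill2,pds,sanchez}. For $q\geq5$ we have not found the type
$Q^-(\ell,q)$ in a nonelementary abelian group in the literature.

The case $q=2$ is the existence problem for reversible Hadamard difference sets
in abelian $2$-groups. The standard examples lie in products of the groups
$\Z_4$ and $\Z_{2^a}^2$; see \cite{dillon,leungma,ma}. Webster \cite{webster}
gave necessary conditions. As we recall, he has also constructed examples in
the groups $\Z_{4^a}^3$.

We show that the main condition governing existence is equality of the two
largest factors of the group. Theorem~\ref{main} gives both types for every
$q$. It does not require the smaller factors to occur in pairs, and it does not
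require a direct factor of small exponent. Theorem~\ref{nonex} goes in the
opposite direction, and together they give the classifications in
Corollaries~\ref{cor4}--\ref{corH}. Our construction is confined to products of
Galois rings of degree $m$. For $m>1$, the papers \cite{cp,jl} also reach some
groups outside this class. The cases that remain open are listed in
Section~\ref{future}.

Several ingredients are borrowed. The use of suitable bent functions in place
of quadratic forms is the viewpoint of \cite{cp}. The assembly of a set from
pieces with disjoint character supports is the principle behind the recursions
of \cite{dj,jl}. Lemma~\ref{chart} sorts vectors by a digit of their slope, in
the spirit of \cite{dillon,leungma}, and Lemma~\ref{arraylift} is a variant of
McFarland's construction \cite{mcf}. The new points are that two cyclic factors
of largest order can absorb an arbitrary complement, and that a matching in
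$\PG(2,q)$ handles three such factors.

We use the character criterion for PDSs (\cite[Corollary 3.3]{ma},
\cite[Section 2]{jl}). It says that a subset $D$ of size $r(n-\eps)$ in an
abelian group of order $n^2$, with $0\notin D$, is a PDS with parameters
\eqref{params} if and only if $\chi(D)\in\{-\eps r,\eps(n-r)\}$ for every
nonprincipal character $\chi$. After adjoining $0$ to $D$, this takes the
following form, in which $1_E$ denotes an indicator function.

\begin{lemma}\label{crit}
Let $G$ be an abelian group of order $n^2=q^{2\ell}$, and let
$0\in E\subseteq G$. Then $E\setminus\{0\}$ is a PDS of type $Q^\eps(\ell,q)$
if and only if there is a set $E^*$ of characters, containing the principal
character, such that for every character $\chi$,
$$\sum_{v\in G}\Bigl(1_E(v)-\frac1q\Bigr)\chi(v)
=\eps n\Bigl(1_{E^*}(\chi)-\frac1q\Bigr).$$
\end{lemma}

The character sums of such a set $E$ are rational. By Galois conjugation and
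Fourier inversion, $E$ is therefore fixed by multiplication by any integer
prime to $p$.

\subsection{Galois rings and their modules}

Let $\cO$ be the ring of integers of the unramified extension of
${\mathbb Q}_p$ of degree $m$. Then $R_a=\cO/p^a\cO$ is the Galois ring
$\GR(p^a,m)$, with additive group $\Z_{p^a}^m$. In particular $R_1=\Ff_q$ and
$R_0=0$. A bar denotes reduction modulo $p$, and $[b]$ denotes the
Teichm\"uller representative of $b\in\Ff_q$.

Put $T=\cO[1/p]/\cO$ and $T_a=p^{-a}\cO/\cO\cong R_a$. The elements of $T_1$
are written $b/p$ with $b\in\Ff_q$. Every nonzero submodule of $T$ contains
$T_1$. The trace maps $T$ to $\Z[1/p]/\Z$, and we set
$$\ee(u)=\exp(2\pi\sqrt{-1}\,\Tr u)\quad(u\in T),\qquad
\psi(b)=\ee(b/p)\quad(b\in\Ff_q).$$
Thus $\psi$ is the canonical additive character of $\Ff_q$. We write $\tr$ for
the trace from $\Ff_q$ to $\Ff_p$.

A {\em module} will mean a finite $\cO$-module. Each module has the form
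\begin{equation}\label{module}
G=R_{a_1}\times\cdots\times R_{a_s},\qquad a_1\geq\cdots\geq a_s\geq1 .
\end{equation}
Its {\em rank} is $s$ and its {\em length} is $\sum a_i$. We put $a_2=0$ if
$s=1$. Let $G^*={\rm Hom}_{\cO}(G,T)$, and write $\ip vw$ for the value of
$w\in G^*$ at $v\in G$. Each character of $G$ is $v\mapsto\ee(\ip vw)$ for a
unique $w\in G^*$. This character is principal on a submodule $Z$ exactly when
$w$ lies in $Z^\perp=\{w\mid\ip Zw=0\}$. If $Z\subseteq K$ are submodules,
restriction identifies $Z^\perp/K^\perp$ with $(K/Z)^*$.

\subsection{Substitutes for quadratic forms}

Let $G$ be a module, $X\subseteq G$ and $Y\subseteq G^*$. For a function
$f:X\to\Ff_q$ put
$$S_c(f,w)=\sum_{v\in X}\psi(cf(v))\,\ee(-\ip vw)
\qquad(c\in\Ff_q^\times,\ w\in G^*).$$
We call $f$ an {\em $\eps$-piece from $X$ to $Y$} if there is a function
$f^*:Y\to\Ff_q$ such that, for all $c\in\Ff_q^\times$,
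$$S_c(f,w)=\begin{cases}
\eps|G|^{1/2}\,\psi(c^{-1}f^*(w))&\text{if }w\in Y,\\
0&\text{if }w\notin Y.\end{cases}$$
An {\em $\eps$-form} on $G$ is an $\eps$-piece from $G$ to $G^*$ with
$f(0)=f^*(0)=0$.

\begin{lemma}\label{forms}
\noindent{\rm(a)} If $f$ is an $\eps$-form on a module of length $2\ell\geq4$,
then $f^{-1}(0)\setminus\{0\}$ is a PDS of type $Q^\eps(\ell,q)$.

\noindent{\rm(b)} A nonsingular quadratic form of type $\eps$ on $\Ff_q^{2j}$
is an $\eps$-form.

\noindent{\rm(c)} If $q\in\{2,4\}$, every nonzero module of even length with
$a_1\leq2$ has $\eps$-forms for both signs $\eps$.
\end{lemma}

\begin{proof}
(a) Let $E=f^{-1}(0)$. Then $1_E-1/q=q^{-1}\sum_{c\neq0}\psi(cf)$, and the same
identity holds for the zero set of $f^*$. Now apply Lemma~\ref{crit}.

(b) Let $Q$ be the form and $B$ its bilinear form. Each $w$ is
$B(\,\cdot\,,u)/p$ for some $u$. The claim follows from
$cQ(v)-B(v,u)=cQ(v-c^{-1}u)-c^{-1}Q(u)$ and the classical evaluation
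$\sum_v\psi(cQ(v))=\eps q^j$.

(c) If $f_i$ is an $\eps_i$-form on $G_i$, then $f_1(v_1)+f_2(v_2)$ is an
$\eps_1\eps_2$-form on $G_1\times G_2$. Our module is a product of copies of
$\Ff_q^2$ and $R_2$, so it suffices to treat $R_2$, with $\ip vw=vw/4$.

For $q=2$, the indicator function of $\{2\}\subset\Z_4$ has sums $2,2,-2,2$ at
$w=0,1,2,3$. That of $\{1,2,3\}$ has sums $-2,2,2,2$. These are forms of signs
$+1$ and $-1$.

For $q=4$, write $v=[v_0]+2[v_1]$ and $w=[w_0]+2[w_1]$, and let
$f(v)=\gamma v_0^2+v_0v_1+v_1^2$ with $\gamma\in\Ff_4$. Since
$\psi(cv_1^2)=\psi(c^2v_1)$, summation over $v_1$ forces $v_0=c+c^2w_0$. Then
$v_0w_0=\tr(cw_0)\in\Ff_2$, and so $\ee(-[v_0w_0]/4)=\psi(cw_0)$. Hence
\begin{align*}
S_c(f,w)&=4\,\psi(c\gamma v_0^2+v_0w_1+cw_0)\\
&=4\,\psi(\gamma)\,\psi\bigl(c^{-1}((\gamma+1)w_0^2+w_0w_1+w_1^2)\bigr).
\end{align*}
Thus $f$ is a form of sign $\psi(\gamma)$, and both signs occur.
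\end{proof}

The last function, with $\gamma\notin\Ff_2$, is the one used in \cite{dx}.
Parts (a) and (c) recover the existence statement of \cite[Theorem 2.1]{dx}.

\section{Construction of Partial Difference Sets in Products of Galois Rings}

Our main result is the following.

\begin{thm}\label{main}
Let $q=p^m$ and $G=\GR(p^{a_1},m)\times\cdots\times\GR(p^{a_s},m)$, where
$a_1\geq\cdots\geq a_s\geq1$ and $\sum a_i=2\ell\geq4$. Suppose that $a_1=a_2$.

\noindent{\rm(a)} The additive group of $G$ contains a PDS of type
$Q^+(\ell,q)$.

\noindent{\rm(b)} It contains a PDS of type $Q^-(\ell,q)$ if $s\geq4$, or if
$q=3$ and $s=3$, or if $q\in\{2,4\}$.
\end{thm}

We record some special cases.

\begin{cor}
Let $a\geq2$. There are negative Latin square type PDSs of type $Q^-(2a,q)$ in
$\Z_{p^a}^{4m}$ and of type $Q^-(a+1,q)$ in $\Z_{p^a}^{2m}\times\Z_p^{2m}$, for
every $q=p^m$. There is one of type $Q^-(a,4)$ in $\Z_{2^a}^4$.
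\end{cor}

For example, the theorem gives a $(729,224,61,72)$-PDS in $\Z_9^3$, a
$(4096,975,206,240)$-PDS in $\Z_8^4$, and a $(15625,3024,523,600)$-PDS in
$\Z_{25}^2\times\Z_5^2$.

We construct an $\eps$-form on $G$ by induction on the length. Suppose that the
sets $X_i$ partition $G$, that the sets $Y_i$ partition $G^*$, and that $f_i$ is
an $\eps$-piece from $X_i$ to $Y_i$. Then the $f_i$ together make an
$\eps$-piece from $G$ to $G^*$. We call this {\em gluing}. The piece that
contains $0$ will come from a smaller module, and the other pieces will be
written down explicitly.

A {\em balanced section} of $G$ is a quotient $K/Z$, where $Z\subseteq K$ are
submodules of $G$ with $|Z|=|G:K|$. In that case $|G|^{1/2}=|Z|\,|K/Z|^{1/2}$.

\begin{lemma}\label{lift}
Let $K/Z$ be a balanced section of $G$, and let $f$ be an $\eps$-piece on $K/Z$
from $X$ to $Y$. The composition of $f$ with $K\to K/Z$ is an $\eps$-piece on
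$G$, from the preimage of $X$ in $K$ to the preimage of $Y$ in $Z^\perp$. Its
dual function is the composition of $f^*$ with $Z^\perp\to(K/Z)^*$.
\end{lemma}

\begin{proof}
Sum over each coset of $Z$ first. The result is $0$ if $w\notin Z^\perp$.
Otherwise it is $|Z|$ times the corresponding sum on $K/Z$.
\end{proof}

Let $a\geq1$, and let $H$ be a module of even length with $p^aH=0$. Consider
\begin{equation}\label{split}
G=R_a\times T_a\times H,\qquad G^*=T_a\times R_a\times H^*,
\end{equation}
with the pairing $\ip{(x,y,h)}{(\xi,\eta,\theta)}=x\xi+\eta y+\ip h\theta$. We
say that the pair $(a,H)$ is {\em $\eps$-good} if there is an $\eps$-piece on
$G$ from
$$X=\{(x,y,h)\mid \bar x\neq0\}\quad\text{to}\quad
Y=\{(\xi,\eta,\theta)\mid\bar\eta\neq0\}.$$

Such pieces will come from functions with prescribed sums along lines. An
{\em $\eps$-array for $H$} is a function $\Phi:T_a\times H\to\Ff_q$ such that
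\begin{equation}\label{A1}
\Phi(u+d/p,h)=\Phi(u,h)+d\qquad(d\in\Ff_q),
\end{equation}
and such that, for some function $\Phi^*:T_a\times H^*\to\Ff_q$,
\begin{equation}\label{A2}
\sum_{h\in H}\psi\bigl(b\,\Phi(\xi+\ip h\theta,h)\bigr)
=\eps|H|^{1/2}\,\psi\bigl(b\,\Phi^*(\xi,\theta)\bigr)
\end{equation}
for all $b\in\Ff_q^\times$, $\xi\in T_a$ and $\theta\in H^*$.

\begin{lemma}\label{chart}
If there is an $\eps$-array for $H$, then $(a,H)$ is $\eps$-good.
\end{lemma}

\begin{proof}
Each element of $X$ is uniquely of the form $(x,xu,xh)$ with $x$ a unit. Define
$$f(x,xu,xh)=\bar x^{2}\,\Phi(u,h).$$
For $b\in\Ff_q^\times$ and $t\in R_a$ put
$A_b(t,h)=\sum_{u\in T_a}\psi(b\Phi(u,h))\,\ee(-tu)$. By \eqref{A1}, the
substitution $u\mapsto u+d/p$ multiplies this sum by $\psi((b-\bar t)d)$. So
$A_b(t,h)=0$ unless $\bar t=b$, and Fourier inversion gives
\begin{equation}\label{inv}
\sum_{\bar t=b}A_b(t,h)\,\ee(tu)=q^a\,\psi(b\Phi(u,h)).
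\end{equation}
For $w=(\xi,\eta,\theta)$ we have
$$S_c(f,w)=\sum_{h\in H}\ \sum_{\bar x\neq0}
A_{c\bar x^2}(x\eta,h)\,\ee\bigl(-x(\xi+\ip h\theta)\bigr).$$
Only the terms with $\bar\eta=c\bar x$ survive, so the sum is $0$ for
$w\notin Y$. For $w\in Y$ put
$$b=c^{-1}\bar\eta^2,\qquad \xi'=-\eta^{-1}\xi,\qquad
\theta'=-\eta^{-1}\theta .$$
In the surviving terms $c\bar x^2=b$, and $t=x\eta$ runs through all elements
with $\bar t=b$. Thus
\begin{equation}\label{key}
S_c(f,w)=\sum_{h\in H}\ \sum_{\bar t=b}A_b(t,h)\,
\ee\bigl(t(\xi'+\ip h{\theta'})\bigr).
\end{equation}
By \eqref{inv} and \eqref{A2}, this equals
$\eps q^a|H|^{1/2}\psi\bigl(c^{-1}\bar\eta^2\Phi^*(\xi',\theta')\bigr)$.
\end{proof}

Unlike a form, an array extends from a balanced section to the whole module.
This is why the smaller factors of $G$ impose no conditions.

\begin{lemma}\label{arraylift}
If a balanced section $K/Z$ of $H$ has an $\eps$-array $\Phi_0$, then $H$ has
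an $\eps$-array.
\end{lemma}

\begin{proof}
Both $H/K$ and $H^*/Z^\perp$ have $|Z|$ elements. Choose coset representatives
$h_i$ and $\theta_i$ for them, $1\leq i\leq|Z|$, and define
$$\Phi(u,h_i+k)=\Phi_0(u-\ip k{\theta_i},\,k+Z)\qquad(k\in K).$$
Clearly \eqref{A1} holds. The coset $h_i+K$ contributes
$$\sum_{k\in K}\psi\bigl(b\,\Phi_0(\xi+\ip{h_i}\theta
+\ip k{\theta-\theta_i},\,k+Z)\bigr)$$
to the left side of \eqref{A2}. Suppose that $\theta-\theta_i\notin Z^\perp$.
Then for each $d\in\Ff_q$ there is $z\in Z$ with
$\ip z{\theta-\theta_i}=d/p$. The substitution $k\mapsto k+z$ multiplies the
contribution by $\psi(bd)$, so the contribution is $0$. Exactly one index $i$
has $\theta-\theta_i\in Z^\perp$, and its contribution is $|Z|$ times a sum
\eqref{A2} for $\Phi_0$. Hence \eqref{A2} holds with
\begin{equation}\label{dualarray}
\Phi^*(\xi,\theta)=\Phi_0^*(\xi+\ip{h_i}\theta,\ \theta-\theta_i),
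\end{equation}
where $i$ depends only on $\theta$.
\end{proof}

\begin{lemma}\label{good}
Let $H$ be a module of even length with $p^aH=0$. Then $(a,H)$ is $(+1)$-good.
It is $(-1)$-good in each of the following cases:

\noindent{\rm(i)} $H$ has rank at least $2$;

\noindent{\rm(ii)} $q=2$;

\noindent{\rm(iii)} $q=3$ and $H\neq0$;

\noindent{\rm(iv)} $q=4$ and $a\geq2$.
\end{lemma}

\begin{proof}
We first describe some balanced sections. Let $H=\prod R_{b_i}$, and let
$0\leq d_i\leq b_i$ with $\sum d_i$ even. Choose integers
$0\leq c_i\leq b_i-d_i$ with $2\sum c_i=\sum(b_i-d_i)$. Then
$K=\prod p^{c_i}R_{b_i}$ and $Z=\prod p^{c_i+d_i}R_{b_i}$ give a balanced
section isomorphic to $\prod R_{d_i}$. By Lemmas~\ref{chart} and
\ref{arraylift}, it is enough to find an array for one such section.

Let $\phi:T_a\to\Ff_q$ be any function with $\phi(u+d/p)=\phi(u)+d$. It can be
prescribed freely on coset representatives of $T_1$. Then $\phi$ is a
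$(+1)$-array for the zero module, with dual function $\phi$. This proves the
first assertion.

(i) Here $\Ff_q^2$ is a balanced section of $H$. Let $Q$ be an elliptic
quadratic form on it, with bilinear form $B$, and put
$\Phi(u,h)=\phi(u)+Q(h)$. If $\ip h\theta=B(h,h')/p$, the left side of
\eqref{A2} is
$$\sum_h\psi\bigl(b(\phi(\xi)+Q(h+h')-Q(h'))\bigr)
=-q\,\psi\bigl(b(\phi(\xi)-Q(h'))\bigr).$$

(ii) A $(+1)$-array is also a $(-1)$-array, since we may add $1$ to $\Phi^*$.

In the two remaining cases we will have $a\geq2$. Fix coset representatives
$\rho$ of $T_2$ in $T_a$, and define the digits $u_0,u_1\in\Ff_q$ of $u\in T_a$
by
$$u=\rho+([u_0]+p[u_1])/p^2 .$$

(iii) By (i) we may assume that $H$ is cyclic. Then $a\geq2$, and $\Z_9$ is a
balanced section of $H$. For $h=[h_0]+3[h_1]\in\Z_9$ define
$$\Phi(u,h)=u_1+(h_1+u_0^2h_0)^2+h_0^2 .$$
This satisfies \eqref{A1}. Let $u=\xi+h\theta/9$ with
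$\theta=[\theta_0]+3[\theta_1]$. In $\Z_9$ we have
$[x]+[y]=[x+y]-3(x^2y+xy^2)$. Hence
$$u_0=\xi_0+\theta_0h_0,\qquad
u_1=\xi_1+\theta_0h_1+\theta_1h_0-\xi_0^2\theta_0h_0-\xi_0\theta_0^2h_0^2 .$$
Replace the variable $h_1$ by $z=h_1+u_0^2h_0$. The terms in
$\xi_0\theta_0^2h_0^2$ cancel, and we get
$$\Phi(u,h)=z^2+h_0^2+\theta_0z
+\bigl(\theta_1+(\xi_0^2-1)\theta_0\bigr)h_0+\xi_1 .$$
The form $z^2+h_0^2$ is elliptic over $\Ff_3$, so \eqref{A2} holds with
$\eps=-1$, as in (i).

(iv) Here we modify a $(+1)$-piece. Let $\Ff_4=\{0,1,\alpha,\alpha^2\}$, let
$\delta:\Ff_4\to\Ff_2$ be the indicator function of $\{\alpha\}$, and take
$\phi(u)=u_1+\delta(u_0)$. Let $\Phi$ be the $(+1)$-array for $H$ obtained from
$\phi$ by Lemma~\ref{arraylift}. By \eqref{dualarray},
$\Phi^*(\xi,\theta)=\phi(\xi+\beta(\theta))$ for some function
$\beta:H^*\to T_a$.

For a unit $x\equiv[\bar x](1+2[x'])\pmod 4$ put $\tau(x)=\tr(x')$. This is a
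homomorphism $R_a^\times\to\Ff_2$. Define
$$f(x,xu,xh)=\bar x^2\bigl(\Phi(u,h)+\tau(x)\bigr).$$
We follow the proof of Lemma~\ref{chart}. Again $S_c(f,w)=0$ for $w\notin Y$.
For $w\in Y$, each term of \eqref{key} acquires the factor
$\psi(b\tau(t)+b\tau(\eta))$. If $b=1$, this factor is $1$. If
$b\in\{\alpha,\alpha^2\}$, it is
$$(-1)^{\tau(t)+\tau(\eta)}=-(-1)^{\tau(\eta)}\,\ee(t[b^{-1}]/4),$$
because $\Tr(1+2[t'])\equiv2+2\tr(t')\pmod4$. Put $u=\xi'+\beta(\theta')$ and
$\sigma_c=|G|^{-1/2}S_c(f,w)$. Then \eqref{inv} and \eqref{A2} give
$$\sigma_c=\begin{cases}\psi(\phi(u))&\text{if }b=1,\\
-(-1)^{\tau(\eta)}\,\psi\bigl(b\,\phi(u+[b^{-1}]/4)\bigr)&\text{if }b\neq1.
\end{cases}$$
In $\GR(4,2)$ we have $[x]+[y]=[x+y]+2[x^2y^2]$, so the digits of $u+[d]/4$ are
$u_0+d$ and $u_1+u_0^2d^2$. As $c$ runs through $\Ff_4^\times$, so does $b$.
Therefore
$$\prod_c\sigma_c=\psi\bigl(u_0^2+\delta(u_0)+\alpha\,\delta(u_0+\alpha^2)
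+\alpha^2\delta(u_0+\alpha)\bigr).$$
For $u_0=0,1,\alpha,\alpha^2$ the argument of $\psi$ is
$\alpha^2,\alpha,\alpha,\alpha$ respectively. So the product is always $-1$,
and the three signs $-\sigma_c$ have product $1$. The four triples of signs
with product $1$ are exactly the triples $(\psi(c^{-1}z))_c$ with $z\in\Ff_4$.
Hence $\sigma_c=-\psi(c^{-1}f^*(w))$ for some $f^*(w)\in\Ff_4$.
\end{proof}

The next two lemmas are the inductive steps.

\begin{lemma}\label{pair}
Let $G=R_a^2\times H$ have even length, where $a\geq2$ and $p^aH=0$. If $(a,H)$
is $\eps$-good and $R_{a-1}^2\times H$ has an $\eps$-form, then $G$ has an
$\eps$-form.
\end{lemma}

\begin{proof}
Write $G$ as in \eqref{split}. Let $K=pR_a\times T_a\times H$ and
$Z=0\times T_1\times0$. Then $K=G\setminus X$ and $Z^\perp=G^*\setminus Y$, and
$K/Z\cong R_{a-1}^2\times H$ is a balanced section. Lift an $\eps$-form on
$K/Z$ by Lemma~\ref{lift}, and glue it to the $\eps$-piece from $X$ to $Y$.
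\end{proof}

If $G$ has exactly three factors of largest order, this step leaves a single
one, and the induction stops. We need a different step for that case.

\begin{lemma}\label{triple}
Let $G=R_a^3\times H_0$ have even length, where $a\geq2$ and $p^{a-1}H_0=0$.
Put $H=R_{a-2}\times H_0$. If $(a-1,H)$ is $\eps$-good and $R_{a-1}^2\times H$
has an $\eps$-form, then $G$ has an $\eps$-form.
\end{lemma}

\begin{proof}
Identify $G^*$ with $R_a^3\times H_0^*$, so that $v=(x,h)$ and $w=(y,\theta)$
pair to $p^{-a}x\cdot y+\ip h\theta$. Write $\bar v=\bar x$ and
$\bar w=\bar y$; these are vectors in $\Ff_q^3$. A {\em flag} is a pair $(P,L)$
of one-dimensional subspaces of $\Ff_q^3$ with $P\cdot L=0$. For a flag put
$$K_P=\{v\in G\mid\bar v\in P\},\qquad
Z_L=\{(p^{a-1}x,0)\mid\bar x\cdot L=0\}.$$
Then $Z_L\subseteq K_P$, $|Z_L|=q^2=|G:K_P|$, and
$Z_L^\perp=\{w\mid\bar w\in L\}$.

Choose a basis $v_1,v_2,v_3$ of $R_a^3$ such that $\bar v_1$ spans $P$ and
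$\bar v_1,\bar v_2$ span the plane orthogonal to $L$. Then
$$K_P/Z_L=\frac{\cO v_1}{p^{a-1}\cO v_1}\times p\cO v_3\times
\Bigl(\frac{p\cO v_2}{p^{a-1}\cO v_2}\times H_0\Bigr)
\cong R_{a-1}\times T_{a-1}\times H .$$
For this decomposition, the preimage of $X$ in $K_P$ is
$X_P=\{v\mid\bar v\in P\setminus\{0\}\}$. The preimage of $Y$ consists of the
$w\in Z_L^\perp$ with $\ip{p^{a-1}v_3}w\neq0$, so it is
$Y_L=\{w\mid\bar w\in L\setminus\{0\}\}$. By Lemma~\ref{lift}, every flag thus
provides an $\eps$-piece from $X_P$ to $Y_L$. It also provides an $\eps$-piece
from $K_P$ to $Z_L^\perp$, lifted from an $\eps$-form.

The flags are the edges of the incidence graph of $\PG(2,q)$. This graph is
regular and bipartite, so it has a perfect matching $(P_i,L_i)$,
$0\leq i\leq q^2+q$. The sets $K_{P_0}$ and $X_{P_i}$ ($i\geq1$) partition $G$.
The sets $Z_{L_0}^\perp$ and $Y_{L_i}$ ($i\geq1$) partition $G^*$. Gluing the
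corresponding pieces gives an $\eps$-form.
\end{proof}

For $q=3$ we need one more starting point.

\begin{lemma}\label{729}
For $q=3$, the module $\Z_9^3$ has a $(-1)$-form.
\end{lemma}

\begin{proof}
Write $v=[x]+3u$ and $w=[y]+3z$ with $x,u,y,z\in\Ff_3^3$ and
$[x],[y]\in\{0,\pm1\}^3$, and let $\ip vw=v\cdot w/9$. If $x\cdot y=0$, then
$[x]\cdot[y]=3\kappa(x,y)$. Here $\kappa(x,y)=\pm1$ if $x$ has no zero
coordinate and $y=\pm x$, and $\kappa(x,y)=0$ otherwise.

Let $P$ and $L$ be spanned by $(1,0,0)$ and $(0,0,1)$ respectively. Form a
bipartite graph with left vertices $x\notin P$ and right vertices $y\notin L$,
in which $x$ and $y$ are adjacent when
$$x\cdot y=0\quad\text{and}\quad x_2y_1+x_3y_2=1 .$$
For a fixed vertex these two linear equations are independent. So the
neighborhoods $N(x)$ and $N(y)$ are affine lines in $\Ff_3^3$.

Let $\Gamma$ be the quotient of this graph by negation. It is cubic, with $12$
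vertices on each side. We claim that it is connected. The left vertex $(i,1,0)$
is adjacent to all right vertices $(1,-i,*)$, and the right vertex $(0,1,-j)$
is adjacent to all left vertices $(*,j,1)$. These six stars cover the vertices
of $\Gamma$. When $i\neq j$, the two stars just named are joined by the edge
between $(0,j,1)$ and $\pm(1,-i,ij)$. The claim follows.

Exactly two edges of $\Gamma$ have $\kappa\neq0$. They are $x=-y=(1,1,1)$ with
$\kappa=-1$, and $x=y=(-1,1,-1)$ with $\kappa=1$. In a connected bipartite
graph, the edges can be labeled by elements of $\Ff_3$ with prescribed sums at
the vertices, provided that the prescribed totals on the two sides agree. (Use
a spanning tree.) Hence there is a labeling $\gamma(x,y)=\gamma(-x,-y)$ with
\begin{equation}\label{labels}
\sum_{y\in N(x)}\gamma(x,y)=-1,\qquad
\sum_{x\in N(y)}\bigl(\gamma(x,y)-\kappa(x,y)\bigr)=1,
\end{equation}
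since both totals on $\Gamma$ are $0$ in $\Ff_3$.

An $\Ff_3$-valued function $\rho$ on an affine line is a polynomial of degree
at most $2$ in the parameter, with quadratic coefficient $-\sum\rho$. So if
$\sum\rho=\mp1$, then $\sum\psi(\rho)$ is $\pm\sqrt{-3}$ times a cube root of
unity. Adding an affine function to $\rho$ does not change $\sum\rho$. By
\eqref{labels}, we may therefore define $f(v)\in\Ff_3$, for $x\notin P$, by
$$\psi(f(v))=\frac1{\sqrt{-3}}\sum_{y\in N(x)}
\psi\bigl(\gamma(x,y)+u\cdot y\bigr).$$
Summing first over $u$, we find that $S_1(f,w)=0$ for $y\in L$, and that
$$S_1(f,w)=\frac{27}{\sqrt{-3}}\sum_{x\in N(y)}
\psi\bigl(\gamma(x,y)-\kappa(x,y)-x\cdot z\bigr)$$
for $y\notin L$. By \eqref{labels}, the latter is $-27\,\psi(f^*(w))$ for some
$f^*(w)\in\Ff_3$. Since $f(-v)=f(v)$, the sum $S_{-1}(f,w)$ is the complex
conjugate of $S_1(f,w)$.

In the notation of the proof of Lemma~\ref{triple}, $f$ is thus a $(-1)$-piece
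from the complement of $K_P$ to the complement of $Z_L^\perp$. Glue it to the
lift of an elliptic quadratic form on $K_P/Z_L\cong\Ff_3^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps$. We show by induction on the length that $G$ has an $\eps$-form if
it satisfies the hypotheses of the theorem for the sign $\eps$, or if it is a
nonzero $\Ff_q$-space of even dimension. Lemma~\ref{forms}(a) then gives the
PDS.

Three cases are already done. Lemma~\ref{forms} covers $a_1=1$, and also
$a_1=2$ with $q\in\{2,4\}$. Lemma~\ref{729} covers $G=\Z_9^3$ with $q=3$ and
$\eps=-1$. Assume that we are in none of these cases. Put $a=a_1\geq2$, and let
$j\geq2$ be the number of $a_i$ equal to $a$.

If $j\neq3$, write $G=R_a^2\times H$ and put $a'=a$. If $j=3$, write
$G=R_a^3\times H_0$ and put $H=R_{a-2}\times H_0$ and $a'=a-1$. By
Lemmas~\ref{pair} and \ref{triple}, it suffices to check that
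$G'=R_{a-1}^2\times H$ has an $\eps$-form and that $(a',H)$ is $\eps$-good.

The two largest factors of $G'$ are both $R_a$ if $j\geq4$, and both $R_{a-1}$
if $j\leq3$. Moreover $G'$ has rank $s$ unless $(j,a)=(3,2)$, and in that case
$G'$ is an $\Ff_q$-space. So $G'$ has an $\eps$-form by induction.

For goodness we use Lemma~\ref{good}, and only $\eps=-1$ needs an argument. If
$q\in\{2,4\}$, then $a\geq3$, so $a'\geq2$ and (ii) or (iv) applies. Otherwise
$s\geq4$, or $q=s=3$. If $(j,a)\neq(3,2)$, then $H$ has rank $s-2$, and (i) or
(iii) applies. If $(j,a)=(3,2)$, then $H$ is an $\Ff_q$-space of even
dimension. It is nonzero because $\Z_9^3$ was excluded, so (i) applies.
\end{proof}

\noindent{\bf Remark.} Let $q\leq4$, let $f$ be an $\eps$-form on a module of
order $n^2$, and let $d\in\Ff_q^\times$. Then $\psi(cd)=\psi(c^{-1}d')$ for all
$c\neq0$, where $d'=d$ if $q\leq3$ and $d'=d^2$ if $q=4$. As in
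Lemma~\ref{forms}(a), the character sums of $1_{\{f=d\}}-1/q$ are
$\eps n(1_{\{f^*=d'\}}-1/q)$. So each set $f^{-1}(d)$ is a PDS with parameters
\eqref{params} and $r=n/q$. In the terminology of \cite{jl}, every group in
Theorem~\ref{main}(b) with $q\leq4$ therefore has an $(n/q,q-1)$ NLP-packing.

\section{Nonexistence and Classification}

The next theorem applies to all abelian groups. It assumes neither a module
structure nor the existence of a form. We claim no novelty for its case $q=2$;
compare \cite{webster}.

\begin{thm}\label{nonex}
Let $G$ be an abelian group of exponent $p^a>p$ with exactly $t$ invariant
factors equal to $p^a$. Suppose that $G$ contains a PDS of type
$Q^\eps(\ell,q)$, where $q=p^m$. Then $t>m$, or $p=2$ and $t=m$. In the latter
case, if $\eps=-1$ or $q=2$, then $a=2$.
\end{thm}

\begin{proof}
Let $E$ and $E^*$ be as in Lemma~\ref{crit}. Put
$$Z=p^{a-1}G,\qquad K=\{v\in G\mid p^{a-1}v=0\},\qquad z=p^t .$$
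Then $Z\subseteq K$ and $|Z|=|G:K|=z$. Let $\delta=|E\cap Z|$, and let
$\delta^*$ be the number of characters in $E^*$ that are principal on $K$. Both
numbers lie between $1$ and $z$. For a coset $C$ of $Z$ put $d_C=|E\cap C|$.

Apply Lemma~\ref{crit} to the principal character, and then average it over the
characters that are principal on $K$. This gives
\begin{equation}\label{sizes}
|E|=\frac{n^2}q+\eps n\Bigl(1-\frac1q\Bigr),\qquad
|E\cap K|=\frac{n^2}{zq}+\eps n\Bigl(\frac{\delta^*}z-\frac1q\Bigr).
\end{equation}
Next count the ordered pairs of elements of $E$ whose difference lies in $Z$.
Since $\mu=n^2/q^2+\eps n/q$ and $\lambda+2-\mu=\eps n(1-2/q)$, we get
\begin{align}
\sum_Cd_C^2&=|E|+(\delta-1)(\lambda+2)+(z-\delta)\mu\notag\\
&=\frac{n^2(q-1+z)}{q^2}
+\eps n\Bigl(\delta\Bigl(1-\frac2q\Bigr)+\frac zq\Bigr).\label{second}
\end{align}
If $C\not\subseteq K$, multiplication by $1+p^{a-1}$ acts on $C$ as a
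translation of order $p$. It fixes $E$, so $p$ divides $d_C$. Consequently
$$\Delta=\sum_{C\subseteq K}d_C(d_C-1)
+\sum_{C\not\subseteq K}d_C(d_C-p)\geq0 .$$
Now $\Delta=\sum_Cd_C^2-p|E|+(p-1)|E\cap K|$. Substituting \eqref{sizes} and
\eqref{second}, we obtain $\Delta=n(\eps N-rM)$, where $r=n/q+\eps$ and
$$M=(z-1)\Bigl(\frac{p-1}z-\frac1q\Bigr),\qquad
N=(\delta-1)\Bigl(1-\frac2q\Bigr)+(\delta^*-1)\frac{p-1}z\geq0 .$$

Suppose that $t<m$, or that $t=m$ and $p$ is odd. Then $(p-1)q\geq2z$, so
$M>0$. If $\eps=-1$, we get $\Delta<0$ at once. If $\eps=1$, then $r\geq q+1$
and $\delta,\delta^*\leq z$ give
$$rM-N\geq(z-1)\Bigl(\frac{(p-1)q}z-2+\frac1q\Bigr)>0,$$
and again $\Delta<0$. This contradiction proves the first assertion.

Now let $p=2$ and $z=q$, so that $M=0$. By \eqref{sizes},
$\sum_{C\subseteq K}(d_C-1)=\eps n(\delta^*-1)/q$. Subtracting this from
$\Delta$ gives
$$\sum_{C\subseteq K}(d_C-1)^2+\sum_{C\not\subseteq K}d_C(d_C-2)
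=\eps n(\delta-1)\Bigl(1-\frac2q\Bigr).$$
If $\eps=-1$ or $q=2$, the right side is at most $0$. Hence $d_C=1$ for every
$C\subseteq K$. Suppose that $a\geq3$. Take $v$ of order $2^a$, and let
$C=2^{a-2}v+Z$. This coset lies in $K$, is closed under negation, and consists
of elements of order $4$. So $d_C$ is even, which is a contradiction.
\end{proof}

We also need a fact about rank two. The PDSs in these groups were classified in
\cite{leifman}, but the case we need has a short direct proof.

\begin{lemma}\label{ranktwo}
If $p$ is odd, then $G=\Z_{p^\ell}^2$ has no PDS of type $Q^-(\ell,p)$.
\end{lemma}

\begin{proof}
Let $C$ be a subgroup of order $n=p^\ell$, and let $C^\perp$ be the group of
characters that are principal on $C$. Averaging Lemma~\ref{crit} over $C^\perp$
gives $|E\cap C|+|E^*\cap C^\perp|=2n/p$. If $E$ contained an element of order
$n$, it would contain $0$ and all $(p-1)n/p\geq2n/p$ generators of a cyclic
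subgroup of order $n$. This is impossible, so $E\subseteq pG$. But $n>p$, so
\eqref{sizes} gives $|E|>n^2/p^2=|pG|$.
\end{proof}

For a module \eqref{module} with $a_1>a_2$, the number $t$ in
Theorem~\ref{nonex} equals $m$. The next three corollaries therefore follow
directly from Theorems~\ref{main} and \ref{nonex} and Lemmas~\ref{forms} and
\ref{ranktwo}. The first concerns the parameters of \cite{dx}. Note that for
$q=4$ the modules are exactly the $2$-groups of the form $A\times A$.

\begin{cor}\label{cor4}
Let $A$ be an abelian group of order $4^\ell$, $\ell\geq2$. Then $A\times A$
contains a PDS with parameters
$$\bigl(4^{2\ell},\ (4^\ell+1)(4^{\ell-1}-1),\
4^{2\ell-2}-3\cdot4^{\ell-1}-2,\ 4^{2\ell-2}-4^{\ell-1}\bigr)$$
if and only if $A$ has exponent at most $4$ or the two largest invariant
factors of $A$ are equal. All of these groups also contain a PDS of type
$Q^+(\ell,4)$.
\end{cor}

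\begin{cor}\label{corq}
Let $G$ be a module \eqref{module} of length $2\ell\geq4$.

\noindent{\rm(a)} If $q$ is odd, then $G$ contains a PDS of type $Q^+(\ell,q)$
if and only if $a_1=a_2$.

\noindent{\rm(b)} Let $s\geq4$, and suppose that $q$ is odd or $a_1\geq3$. Then
$G$ contains a PDS of type $Q^-(\ell,q)$ if and only if $a_1=a_2$.
\end{cor}

\begin{cor}\label{corp}
Let $G=\Z_{p^{a_1}}\times\cdots\times\Z_{p^{a_s}}$, with
$a_1\geq\cdots\geq a_s\geq1$, be any abelian group of order $p^{2\ell}$,
$\ell\geq2$.

\noindent{\rm(a)} For $p=2$ and either sign $\eps$, $G$ contains a PDS of type
$Q^\eps(\ell,2)$ if and only if $a_1=a_2$ or $a_1\leq2$.

\noindent{\rm(b)} For $p$ odd, $G$ contains a PDS of type $Q^+(\ell,p)$ if and
only if $a_1=a_2$.

\noindent{\rm(c)} For $p=3$, $G$ contains a PDS of type $Q^-(\ell,3)$ if and
only if $a_1=a_2$ and $s\geq3$.

\noindent{\rm(d)} For $p\geq5$ and $s\neq3$, $G$ contains a PDS of type
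$Q^-(\ell,p)$ if and only if $a_1=a_2$ and $s\geq4$.
\end{cor}

A {\em reversible Hadamard difference set} in an abelian group of order $n^2$
is a set $D=-D$ of size $(n^2-n)/2$ whose nonprincipal character sums are all
$\pm n/2$. Let $n=2^\ell$ and $q=2$. The sets of this kind that contain $0$ are
the sets $E$ of Lemma~\ref{crit} with $\eps=-1$. The others are the complements
of the sets $E$ with $\eps=1$. So Corollary~\ref{corp}(a) can be restated as
follows.

\begin{cor}\label{corH}
An abelian group of order $4^\ell$, $\ell\geq2$, contains a reversible Hadamard
difference set if and only if its exponent is at most $4$ or its two largest
invariant factors are equal.
\end{cor}

\noindent{\bf Remark.} The hypothesis ``$\eps=-1$ or $q=2$'' in
Theorem~\ref{nonex} cannot be dropped. The computer enumeration of Malandro and
Smith \cite{ms} includes a PDS of size $180$ in $\Z_{16}^2$. Its complement is
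a $(256,75,26,20)$-PDS, which has type $Q^+(2,4)$.

\section{Future Directions}\label{future}

Our results fall short of a classification for all $q$ in three places.

(1) For prime $q$, the only undecided case is the type $Q^-(\ell,p)$ in
$\Z_{p^a}^2\times\Z_{p^b}$, where $p\geq5$, $b$ is even and $2\leq b\leq a$.
Lemmas~\ref{good}(iii) and \ref{729} use special features of $\Ff_3$. Does
$\Z_{25}^3$ contain such a PDS?

(2) For products of Galois rings with $m\geq2$, three families are not settled.
The first is the type $Q^-$ with $a_1=a_2$, $s\leq3$ and $q>4$. The second is
the type $Q^-$ in $\GR(4,m)\times\Ff_q^{2j}$ with $q\geq8$. The third is the
type $Q^+$ with $q$ even and $a_1>a_2$, apart from the case $q=4$, $a_1=2$.

(3) For $m\geq2$, most abelian $p$-groups are not products of Galois rings of
degree $m$. How close is the condition $t>m$ of Theorem~\ref{nonex} to being
sufficient for them? For $q=4$, the groups $\Z_4^3\times\Z_2^2$ and $\Z_{16}^3$
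are natural test cases.

\end{document}
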